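\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{$C^*$-algebras with contractible matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set of positive integers has the form $\{n: M_n(A)\text{ is contractible}\}$ for a $C^*$-algebra $A$ if and only if it is closed under multiples, and that $A$ can then be chosen separable and of type I. In particular there is a non-contractible $C^*$-algebra $A$ for which $M_2(A)$ is contractible. This answers a question of Eilers and Loring left open by Dadarlat. We also determine the possible joint behaviour of contractibility and approximate contractibility of the algebras $M_n(A)$.
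\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra $A$ is said to be \textbf{contractible} if its identity map can be joined to the zero map by a pointwise norm continuous path of $*$-homomorphisms $A\to A$. This property passes from $A$ to the matrix algebras $M_n(A)$, and from each of these to the stabilization $A\otimes\cl K$. Motivated by the study of projective and semiprojective $C^*$-algebras, Eilers and Loring asked whether it also passes in the opposite direction. Dadarlat \cite{dad} found a separable commutative $C^*$-algebra $A$ such that $A\otimes\cl K$ is contractible while no $M_n(A)$ is. From this example Thiel \cite{thi} deduced that neither trivial shape nor projectivity passes to full hereditary subalgebras. The stronger form of the question of Eilers and Loring is recorded as open in \cite{dad}:
\begin{quote}
\emph{Is there a non-contractible $C^*$-algebra $A$ such that $M_2(A)$ is contractible?}
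\end{quote}

We shall answer this question by finding all the ways in which the contractibility of $M_n(A)$ can depend on $n$. Throughout, $\N=\{1,2,\dots\}$, homomorphisms preserve the involution, and direct sums are $c_0$-sums. The set $\Hom(B,C)$ carries the topology of pointwise norm convergence. We write $\beta\simeq\gamma$, and say that $\beta$ and $\gamma$ are homotopic, when they lie in the same path component of this space.

\begin{definition}
A $C^*$-algebra $A$ is \textbf{approximately contractible} if $\id_A$ lies in the closure of $\{\phi\in\Hom(A,A):\phi\simeq0\}$.
\end{definition}

\begin{definition}
For a $C^*$-algebra $A$ we put
\begin{align*}
c(A)&=\{n\in\N: M_n(A)\text{ is contractible}\},\\
c_a(A)&=\{n\in\N: M_n(A)\text{ is approximately contractible}\}.
\end{align*}
A set $S\subset\N$ is \textbf{closed under multiples} if $kn\in S$ whenever $n\in S$ and $k\in\N$.
\end{definition}

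\begin{remark}
No commutative algebra $A$ can answer the question. A homomorphism $M_n(A)\to M_n$ is either zero or onto, so every endomorphism of $M_n(A)$ maps the centre $A\otimes1_n$ into itself. Hence $c(A)$ is either empty or all of $\N$.
\end{remark}

There are some evident restrictions on these two sets. We have $c(A)\subset c_a(A)$. Also, a homotopy of endomorphisms of $M_n(A)$ can be applied entrywise to $M_k(M_n(A))$, so both sets are closed under multiples. For later use we note that
\begin{equation}\label{sums}
c\Big(\bigoplus_jA_j\Big)=\bigcap_jc(A_j),\qquad c_a\Big(\bigoplus_jA_j\Big)=\bigcap_jc_a(A_j).
\end{equation}
Indeed, each summand is a retract of the sum, and homotopies on the summands combine to a homotopy on the sum.

Our main result, Theorem \ref{main}, says that there are no other restrictions. Any two sets $S\subset S'$ which are closed under multiples occur as $c(A)$ and $c_a(A)$ for a separable $C^*$-algebra $A$, and any such $S$ occurs as $c(A)$ for a separable algebra of type I. Thus $M_2(A)$ and $M_3(A)$ can both be contractible while $A$ and $M_5(A)$ are not. Stability behaves differently. R{\o}rdam \cite{ror} showed that $M_2(A)$ can be stable when $A$ is not, but also that the stability of $M_n(A)$ implies that of $M_{n+1}(A)$.

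The algebras are mapping telescopes, a construction which for $C^*$-algebras goes back to L.~G.~Brown. We twist them by inner automorphisms which become homotopic to the identity only after amplification to prescribed matrix sizes. Section 2 gives a criterion for such a telescope to be contractible and an obstruction to its contractibility. In Section 3 we construct suitable coefficient algebras. Section 4, which needs only Lemma \ref{eq}, gives a second answer to the question of Eilers and Loring, this time by a liminal algebra. We do not decide the corresponding question for trivial shape.

\section{Twisted telescopes.}

To a unital $C^*$-algebra $D$ and a sequence $\alpha=(\alpha_i)$ of automorphisms of $D$ we shall attach a $C^*$-algebra $T(D,\alpha)$. The aim of this section is to relate its contractibility to the action of the $\alpha_i$ on homotopy classes of endomorphisms of $D$.

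We begin with two elementary facts. For homomorphisms $\beta,\gamma:B\to C$ let
$$P(\beta,\gamma)=\{(b,f)\in B\oplus C([0,1],C): f(0)=\beta(b),\ f(1)=\gamma(b)\}.$$

\begin{lemma}\label{eq}
(i) If $\beta\simeq\beta'$ and $\gamma\simeq\gamma'$, then $P(\beta,\gamma)$ and $P(\beta',\gamma')$ are homotopy equivalent.

(ii) If $\sigma$ is an endomorphism of $B$ with $\sigma^m=0$ for some $m$, then $P(\sigma,\id_B)$ is contractible.
\end{lemma}
\textbf{Proof.} (i) By symmetry we may assume that $\gamma=\gamma'$. Let $(\beta_t)$ be a path from $\beta'$ to $\beta$. Replacing $f$ by the concatenation of $t\mapsto\beta_t(b)$ with $f$ defines a homomorphism $P(\beta,\gamma)\to P(\beta',\gamma)$. The reversed path defines a homomorphism in the other direction. Either composition places in front of $f$ a path followed by its reverse. Shrinking this detour and reparametrizing gives a homotopy to the identity.

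(ii) We identify $P(\sigma,\id_B)$ with the algebra of all $f\in C([0,1],B)$ such that $f(0)=\sigma(f(1))$. Each such $f$ extends to a continuous function on $(-\infty,1]$ by the rule $f(t-1)=\sigma(f(t))$. The translations $\phi_r(f)(t)=f(t-r)$, $0\le r\le m$, form a path of endomorphisms with $\phi_0=\id$ and $\phi_m(f)=\sigma^m\circ f=0$. $\qquad\Box$

\medskip

For the remainder of the section $D$ is a separable unital $C^*$-algebra and $\alpha=(\alpha_i)_{i\in\N}$ is a sequence of automorphisms of $D$. Let $\Sigma D=C_0((0,1),D)$. We define endomorphisms $\sigma_i$ of $\Sigma D$ by
$$\sigma_i(f)(s)=\begin{cases}\alpha_i(f(2s)),&0\le s\le1/2,\\ f(2-2s),&1/2\le s\le1.\end{cases}$$

\begin{definition}
The \textbf{twisted telescope} $T(D,\alpha)$ is the algebra of all sequences $(f_i)\in\bigoplus_{i\in\N}C([0,1],\Sigma D)$ such that
\begin{equation}\label{tel}
f_1(0)=0,\qquad f_{i+1}(0)=\sigma_i(f_i(1))\quad(i\in\N).
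\end{equation}
\end{definition}

This algebra is separable. It is of type I if $D$ is, because subalgebras of type I algebras are of type I. Note also that
$$M_n(T(D,\alpha))=T(M_n(D),(\alpha_i\otimes\id_{M_n})).$$

\begin{proposition}\label{contr}
If $\alpha_i\simeq\id_D$ for infinitely many $i$, then $T(D,\alpha)$ is contractible.
\end{proposition}
\textbf{Proof.} Suppose that $\alpha_i\simeq\id_D$. Then $\sigma_i$ is homotopic to $f\mapsto f\circ\mu$, where $\mu(s)=\min(2s,2-2s)$. The maps $f\mapsto f\circ(r\mu)$, $0\le r\le1$, now show that $\sigma_i\simeq0$.

Put $B=\bigoplus_{i\in\N}\Sigma D$ and $\sigma(b_1,b_2,\dots)=(0,\sigma_1(b_1),\sigma_2(b_2),\dots)$, so that $T(D,\alpha)\cong P(\sigma,\id_B)$. Let $\sigma'$ be obtained from $\sigma$ by replacing each null-homotopic $\sigma_i$ by $0$. Then $\sigma'\simeq\sigma$. Since infinitely many maps were replaced, $B$ is a direct sum of finite blocks of consecutive coordinates, each invariant under $\sigma'$, and $\sigma'$ is nilpotent on each block. By Lemma \ref{eq}(ii), $P(\sigma',\id_B)$ is a direct sum of contractible algebras. The result follows from Lemma \ref{eq}(i). $\qquad\Box$

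\medskip

We turn to the obstruction. An endomorphism $\theta$ of $D$ will be called \textbf{irreducible} if it is unital and $\theta(D)'\cap D=\C1$. Let $\cl E$ be the set of those homotopy classes of endomorphisms of $D$ which consist entirely of irreducible endomorphisms. Let $\Z\cl E$ be the free abelian group on $\cl E$. The automorphisms of $D$ act on $\cl E$ by $\beta[\theta]=[\beta\circ\theta]$, and therefore they act on $\Z\cl E$.

Let $\Omega=(0,1)^2$, let $o$ be its centre and let $J=C_0(\Omega,D)$. Scalar functions in $C_0(\Omega)$ are regarded as central elements of $J$. We fix $h\in C_0(\Omega)$ such that $h(o)=1$ and $0<h<1$ elsewhere on $\Omega$.

Let $Q$ be $[0,1]^2$ or $[0,1]^3$, and let $\psi:Q\to\Hom(J,D)$, $z\mapsto\psi_z$, be continuous. The set
$$O=\{z\in Q:\psi_z(h)\text{ is invertible}\}$$
is open in $Q$. For $z\in O$ the formula $\theta_z(b)=\psi_z(h)^{-1}\psi_z(hb)$ defines a unital endomorphism of $D$, which depends continuously on $z$. For $e\in\cl E$ we put
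$$W_e=\{z\in O:\theta_z\in e\},\qquad W=\bigcup_{e\in\cl E}W_e.$$
These sets are unions of path components of $O$. As $O$ is locally path connected, they are open and closed in $O$.

If $z\in W$ and $g\in C_0(\Omega)$, then $\psi_z(g)$ commutes with $\theta_z(D)$ and is therefore a scalar. So there is a continuous map $p:W\to\Omega$ such that
$$\psi_z(g)=g(p(z))1\qquad(z\in W,\ g\in C_0(\Omega)).$$
The set $p^{-1}(o)$ is compact. Indeed, a point $z$ of its closure in $Q$ satisfies $\psi_z(h)=1$, so it belongs to $O$, hence to $W$, and then $p(z)=o$. In particular $p^{-1}(o)$ meets only finitely many of the disjoint open sets $W_e$, and it meets each of them in a compact set.

\begin{definition}
A continuous map $\psi:[0,1]^2\to\Hom(J,D)$ is \textbf{admissible} if $\|\psi_z(h)\|<1$ on the boundary of the square. In this case $p^{-1}(o)$ misses the boundary, and we define the \textbf{degree} of $\psi$ by
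$$\deg\psi=\sum_{e\in\cl E}\deg_o(p|_{W_e\cap\Omega})\,e\in\Z\cl E,$$
where $\deg_o$ is the Brouwer degree over the point $o$, see \cite[IV.5]{dold}.
\end{definition}

\begin{lemma}\label{deg}
(i) If $\|\psi_z(h)\|<1$ for all $z\in[0,1]^2$, then $\deg\psi=0$.

(ii) Let $\psi$ be admissible, with $\psi_{(r,1)}=0$ for all $r$, and let $\beta$ be an automorphism of $D$. Define $\psi'_{(r,s)}=\beta\circ\psi_{(r,2s)}$ for $s\le1/2$ and $\psi'_{(r,s)}=\psi_{(r,2-2s)}$ for $s\ge1/2$. Then $\psi'$ is admissible and $\deg\psi'=(\beta-1)\deg\psi$.

(iii) Let $\psi:[0,1]^3\to\Hom(J,D)$ be continuous, with $\|\psi_z(h)\|<1$ on the twelve edges of the cube. Then the degrees of its restrictions to the six faces, taken with the boundary orientation, add up to zero.
\end{lemma}
\textbf{Proof.} (i) Here $p^{-1}(o)$ is empty.

(ii) The set $W_e$ belonging to $\psi'$ is the disjoint union of two open pieces. In the lower half of the square it is a rescaled copy of the set $W_{\beta^{-1}e}$ belonging to $\psi$. In the upper half it is a rescaled and reflected copy of the set $W_e$ belonging to $\psi$. On both pieces the map $p$ is carried along. The lower pieces therefore contribute $\beta\deg\psi$, and the upper pieces contribute $-\deg\psi$.

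(iii) Let $Q=[0,1]^3$ and $N_e=W_e\cap p^{-1}(o)$. The compact set $N_e$ misses the edges. So the coefficient of $e$ in the sum is the image of the fundamental class of $\partial Q$ under
$$H_2(\partial Q)\to H_2(Q,Q\setminus N_e)\cong H_2(W_e,W_e\setminus N_e)\stackrel{p_*}{\longrightarrow}H_2(\Omega,\Omega\setminus\{o\})=\Z,$$
where the isomorphism is excision. The first arrow factors through $H_2(Q)=0$. $\qquad\Box$

\begin{definition}
An endomorphism $\theta$ of $D$ is \textbf{essential} for $\alpha$ if $[\theta]\in\cl E$ and
$$(\alpha_i-1)\cdots(\alpha_2-1)(\alpha_1-1)[\theta]\ne0\quad\text{in }\Z\cl E,\text{ for all }i\in\N.$$
\end{definition}

\begin{theorem}\label{obs}
(i) If $\id_D$ is essential, then $T(D,\alpha)$ is not contractible.

(ii) If all unital endomorphisms in some neighbourhood of $\id_D$ are essential, then $T(D,\alpha)$ is not approximately contractible.
\end{theorem}
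\textbf{Proof.} Write $T=T(D,\alpha)$ and regard each coordinate $f_i$ of an element of $T$ as the function $(t,s)\mapsto f_i(t)(s)$ on $[0,1]^2$. The map $\iota(F)=(F,0,0,\dots)$ embeds $J$ in $T$. An endomorphism $\phi$ of $T$ gives rise to continuous maps
$$\psi^i:[0,1]^2\to\Hom(J,D),\qquad\psi^i_{(t,s)}(F)=(\phi\iota(F))_i(t,s).$$
Assume that
\begin{equation}\label{close}
\|\phi\iota(h)-\iota(h)\|<1.
\end{equation}
Then all the $\psi^i$ are admissible, and $\deg\psi^i=0$ for $i\ge2$ by Lemma \ref{deg}(i). We claim that if, in addition, $\deg\psi^1=[\theta]$ for an essential endomorphism $\theta$, then $\phi$ is not null-homotopic.

Suppose on the contrary that $(\phi_r)$ is a path with $\phi_0=0$ and $\phi_1=\phi$. On the cube we define
$$\Psi^i_{(r,t,s)}(F)=(\phi_r\iota(F))_i(t,s).$$
This family is zero on the faces $r=0$, $s=0$ and $s=1$, and it equals $\psi^i$ on the face $r=1$. In particular $\|\Psi^i_z(h)\|<1$ on every edge. Let $a_i$ and $b_i$ be the degrees of $(r,s)\mapsto\Psi^i_{(r,1,s)}$ and $(r,s)\mapsto\Psi^i_{(r,0,s)}$ respectively. Lemma \ref{deg}(iii) gives $a_i-b_i=\deg\psi^i$. From (\ref{tel}) and Lemma \ref{deg}(ii) we get $b_1=0$ and $b_{i+1}=(\alpha_i-1)a_i$. Hence $a_1=[\theta]$ and
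$$a_{i+1}=(\alpha_i-1)\cdots(\alpha_1-1)[\theta]\ne0\qquad(i\in\N).$$
On the other hand $\{\phi_r\iota(h):0\le r\le1\}$ is a compact subset of a $c_0$-sum, so $\sup_r\|(\phi_r\iota(h))_i\|\to0$ as $i\to\infty$. By Lemma \ref{deg}(i), $a_i=0$ for large $i$. This contradiction proves the claim.

(i) For $\phi=\id_T$ the map $\psi^1_z$ is evaluation at $z$. Thus $O=\Omega$, $\theta_z=\id_D$ and $p(z)=z$. So $\deg\psi^1=[\id_D]$, and the claim shows that $\id_T$ is not null-homotopic.

(ii) Let $(\phi^{(m)})$ be any sequence of endomorphisms converging to $\id_T$. As $T$ is separable, it is enough to show that $\phi^{(m)}$ satisfies the hypotheses of the claim for large $m$. This is clear for (\ref{close}). We suppress the index $m$ on the objects attached to $\phi^{(m)}$. For each $F\in J$ we have $\psi^1_z(F)\to F(z)$ as $m\to\infty$, uniformly in $z$.

Fix a closed disc $\Delta\subset\Omega$ centred at $o$. For large $m$ we have $\Delta\subset O$, and $\|\psi^1_z(h)\|<1$ for all $z$ outside the interior of $\Delta$. Moreover $\theta_o\to\id_D$, so $\theta_o$ is essential for large $m$. Since $\Delta$ is path connected, it then lies in $W_{[\theta_o]}$. For every $g\in C_0(\Omega)$ we have $g(p(z))\to g(z)$ uniformly on $\Delta$. Hence $p$ converges to the identity uniformly on $\Delta$, and for large $m$ it has degree one over $o$. Therefore $\deg\psi^1=[\theta_o]$. $\qquad\Box$

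\section{The main theorem}

To apply Section 2 we need automorphisms whose homotopy classes are sensitive to the size of the matrices, and algebras whose endomorphisms stay irreducible under deformation. We construct the automorphisms first.

For $d\ge2$ let $Y_d$ be the space obtained by attaching a $3$-cell to $S^2$ along a map of degree $d$. Let
$$u_d:Y_d\to Y_d/S^2\cong S^3=SU(2)$$
be the quotient map. Let $Y$ be the one-point compactification of the disjoint union of the $Y_d$, and extend $u_d$ to $Y$ by giving it the value $1$ outside $Y_d$. The $u_d$ are then commuting unitaries in the algebra
$$D_0=C(Y,M_2).$$
Let $G$ be the group of finitely supported integer sequences $k=(k_d)_{d\ge2}$. For $k\in G$ and $n\in\N$ we put
$$v_{k,n}=\Big(\prod_du_d^{k_d}\Big)\otimes1_n\in M_n(D_0)=C(Y,M_{2n}).$$

\begin{lemma}\label{moore}
(i) If $d$ divides $n$, then $u_d\otimes1_n$ is connected to $1$ in the unitary group of $M_n(D_0)$.

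(ii) Let $j:M_{2n}\to C(Y,M_{2n})$ be the inclusion of the constant functions. If $\Ad(v_{k,n})\circ j\simeq j$, then $d$ divides $nk_d$ for every $d$.
\end{lemma}
\textbf{Proof.} For $m\ge2$ the group $SU(m)$ is $2$-connected, and the inclusion of $SU(2)$ generates $\pi_3(SU(m))\cong\Z$. So the homotopy classes of maps $Y_d\to SU(m)$, under pointwise multiplication, form a group isomorphic to $H^3(Y_d;\Z)=\Z/d$. It is generated by the class of $u_d\oplus1_{m-2}$. The map $u_d\otimes1_n$ is a product of $n$ conjugates of $u_d\oplus1_{2n-2}$ by constant unitaries, so its class is $n$. This proves (i).

The unital endomorphisms of $M_{2n}$ form the group $PU(2n)$. Under the hypothesis of (ii), the restriction of $v_{k,n}$ to $Y_d$ is therefore null-homotopic as a map into $PU(2n)$. Lifting the homotopy to the covering group $SU(2n)$, we see that its class $nk_d\in\Z/d$ is zero. $\qquad\Box$

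\medskip

In the next three lemmas $S$ is a nonempty proper subset of $\N$ which is closed under multiples. Thus $S$ is infinite and $1\notin S$. We choose a sequence $(d_i)$ in $S$ in which every element of $S$ occurs infinitely often. If $D$ is a separable $C^*$-algebra containing $D_0$ as a unital subalgebra, we write
$$T_S(D)=T(D,(\Ad(u_{d_i}))).$$
Then $M_n(T_S(D))$ is the twisted telescope of $M_n(D)$ with respect to the automorphisms $\alpha_i=\Ad(u_{d_i}\otimes1_n)$. By Lemma \ref{moore}(i) and Proposition \ref{contr},
\begin{equation}\label{easy}
S\subset c(T_S(D)).
\end{equation}

\begin{lemma}\label{ess}
Let $n\notin S$. Suppose that an endomorphism $\theta$ of $M_n(D)$ has the following properties:

(a) every endomorphism homotopic to $\theta$ is irreducible;

(b) if $k\in G$ and $\Ad(v_{k,n})\circ\theta\simeq\theta$, then $d$ divides $nk_d$ for every $d$.

\noindent Then $\theta$ is essential for $(\alpha_i)$.
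\end{lemma}
\textbf{Proof.} By (a), $[\theta]\in\cl E$. By (b), there is a well defined additive map $\lambda:\Z\cl E\to\C$ which satisfies
$$\lambda([\Ad(v_{k,n})\circ\theta])=\prod_d\exp(2\pi\sqrt{-1}\,nk_d/d)\qquad(k\in G)$$
and vanishes on the remaining elements of $\cl E$. Its value at the element $(\alpha_i-1)\cdots(\alpha_1-1)[\theta]$ is
$$\prod_{l=1}^i\big(\exp(2\pi\sqrt{-1}\,n/d_l)-1\big).$$
No element of $S$ divides $n$, so this product is nonzero. $\qquad\Box$

\begin{lemma}\label{typeI}
There is a separable type I algebra $D$, containing $D_0$ unitally, such that $c(T_S(D))=S$ and $c_a(T_S(D))=\N$.
\end{lemma}
\textbf{Proof.} Choose a sequence $(y_j)$ in $Y$ all of whose tails are dense. For a nonempty word $w=j_1\dots j_l$ in the alphabet $\N$ put $F_w=M_{2l}$. We shall construct $D$ inside $\prod_wF_w$, and we write $\rho_w(z)=z_w$ for the coordinate maps. We embed $D_0$ in this product by
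$$a_w=\mathrm{diag}(a(y_{j_1}),\dots,a(y_{j_l}))\qquad(a\in D_0).$$
For each word $v$ we define a homomorphism $s_v:F_v\to\prod_wF_w$ as follows. If $v$ is an initial segment of $w$, possibly equal to $w$, then $s_v(x)_w=x\oplus0$. Otherwise $s_v(x)_w=0$. In particular $\rho_v\circ s_v=\id$.

If $v$ is an initial segment of $v'$, then $s_v(x)s_{v'}(x')=s_{v'}((x\oplus0)x')$. If neither word is an initial segment of the other, this product is zero. Also $as_v(x)=s_v(a_vx)$ for $a\in D_0$. So the closed linear span $I$ of the algebras $s_v(F_v)$ is an ideal in the separable $C^*$-algebra
$$D=D_0+I.$$
The coordinates of an element of $I$ at the one-letter words $j$ tend to zero as $j\to\infty$. Those of $a\in D_0$ are the matrices $a(y_j)$. Hence $D_0\cap I=0$, and we obtain a homomorphism $q:D\to D_0$ with kernel $I$ which is the identity on $D_0$.

If $x\in F_v$ is a rank one projection, then every coordinate of $s_v(x)$ has rank at most one, so $s_v(x)Is_v(x)$ is commutative. Thus $I$ is generated by abelian projections, and it is of type I by \cite[6.1]{ped}. Since $D/I\cong D_0$, the algebra $D$ is of type I as well.

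For $z\in D$ and every word $w$ we have
\begin{equation}\label{link}
\lim_{j\to\infty}\|z_{wj}-(z_w\oplus q(z)(y_j))\|=0.
\end{equation}
Indeed, the difference is zero if $z\in D_0$, and also if $z=s_v(x)$ with $v\ne wj$. Suppose that all the coordinates of $z\in D$ are scalars, say $z_w=\lambda_w1$. Then (\ref{link}) forces $q(z)(y_j)\to\lambda_w1$, and so $q(z)=\lambda_w1$. This holds for every $w$, so $z$ is a scalar. The same conclusion follows for elements of $M_n(D)$ whose coordinates in the algebras $M_n(F_w)$ are scalars.

We now check (a) and (b) of Lemma \ref{ess} for the identity of $M_n(D)$, keeping the same symbols for the amplified maps. Let $\theta\simeq\id$. Then $\theta$ is unital, and $\rho_w\circ\theta\circ s_w$ is homotopic to the identity of the matrix algebra $M_n(F_w)$. So it is an automorphism, and $\rho_w\circ\theta$ is onto. An element commuting with the range of $\theta$ therefore has scalar coordinates, and hence is a scalar. This proves (a). If $\Ad(v_{k,n})\simeq\id$, we restrict the homotopy to the constants $M_{2n}\subset M_n(D_0)$ and compose it with $q$. Lemma \ref{moore}(ii) then gives (b). By Theorem \ref{obs}(i) and (\ref{easy}), $c(T_S(D))=S$.

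It remains to prove that $T_S(D)$ is approximately contractible. For a finite set $V$ of words let $D_V=D_0+\sum_{v\in V}s_v(F_v)$, a $C^*$-subalgebra of $D$. Consider the homomorphism
$$\kappa_V:D\to D_0\oplus\bigoplus_{v\in V}F_v,\qquad\kappa_V(z)=(q(z),(z_v)_{v\in V}).$$
When $V$ is ordered by length, the map $(a,(x_v))\mapsto\kappa_V(a+\sum_vs_v(x_v))$ is triangular, with identity maps on the diagonal. So $\kappa_V|_{D_V}$ is an isomorphism, and $r_V=(\kappa_V|_{D_V})^{-1}\circ\kappa_V$ is a retraction of $D$ onto $D_V$. It fixes the unitaries $u_d$. Applied pointwise, it thus gives an endomorphism of $T_S(D)$ which factors through $T_S(D_V)$. These endomorphisms converge to the identity as $V$ increases. So we only have to see that $T_S(D_V)$ is contractible.

Fix $d\in S$. Then
$$D_V\cong C(Y_d,M_2)\oplus C(Y\setminus Y_d,M_2)\oplus\bigoplus_{v\in V}F_v.$$
Inner automorphisms preserve the summands, so $T_S(D_V)$ is the direct sum of the corresponding telescopes. On the first summand $\Ad(u_{d_i})$ is the identity whenever $d_i\ne d$. On the second it is the identity whenever $d_i=d$. On a matrix algebra every automorphism is homotopic to the identity. Proposition \ref{contr} therefore applies to each summand. $\qquad\Box$

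\medskip

To exclude approximate contractibility, we need irreducibility to persist for all endomorphisms near the identity. For this we use the local rigidity argument for property (T) which goes back to Connes \cite{con}.

We shall also use the following consequence of the six-term exact sequence for reduced free products, due to Fima and Germain \cite{fg} and to Hasegawa \cite{has}. If $A_1*A_2$ is the reduced free product of two separable unital $C^*$-algebras with respect to faithful tracial states, then the inclusions induce an isomorphism
\begin{equation}\label{K1}
K_1(A_1)\oplus K_1(A_2)\cong K_1(A_1*A_2).
\end{equation}
This is because $K_1(\C)=0$, while the trace makes $K_0(\C)\to K_0(A_1)$ injective.

\begin{lemma}\label{kazh}
There is a separable algebra $D$, containing $D_0$ unitally, such that $c(T_S(D))=c_a(T_S(D))=S$.
\end{lemma}
\textbf{Proof.} Let $\Gamma=SL_3(\Z)$. This group has property (T) \cite{bhv}, and its nontrivial conjugacy classes are infinite. Let $\cl U$ be the universal UHF algebra, choose a faithful tracial state on $D_0$, and form the reduced free product
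$$D=C^*_r(\Gamma)*\cl U*D_0$$
with its faithful trace. In view of (\ref{easy}), Theorem \ref{obs}(ii) and Lemma \ref{ess}, it suffices to verify (a) and (b) for all unital endomorphisms $\theta$ of $M_n(D)$ near the identity.

In fact (b) holds for every unital $\theta$. Suppose that $\Ad(v_{k,n})\circ\theta\simeq\theta$. For $m\in\N$ choose a unital copy of $M_m$ in $\cl U\otimes1_n$. On $M_m$ the homotopy is implemented by a path of unitaries starting at $1$. So there is a unitary $w$, connected to $1$, such that $w^*v_{k,n}$ commutes with $\theta(M_m)$. The unitary $w^*v_{k,n}$ is then the direct sum of $m$ equivalent unitaries in the corners determined by $\theta(M_m)$. Hence $[v_{k,n}]\in mK_1(D)$, for every $m$. By (\ref{K1}), the group $K_1(D_0)=\bigoplus_d\Z/d$ is a direct summand of $K_1(D)$. In it $[v_{k,n}]=(nk_d)_d$, as in the proof of Lemma \ref{moore}. Taking $m=d$ we find that $d$ divides $nk_d$.

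For (a), let $\Lambda$ be the group of unitaries in $M_n(D)=D\otimes M_n$ generated by $\Gamma$ and by the signed permutation matrices. It is the product of $\Gamma$ with a finite group, so it has property (T). Let $N$ be the finite von Neumann algebra generated by $M_n(D)$ in the representation given by the trace. By the construction of the reduced free product, the $\Gamma$-bimodule $L^2(D)$ is the sum of $\ell^2(\Gamma)$ and a multiple of $\ell^2(\Gamma)\otimes\ell^2(\Gamma)$. So its only vectors commuting with $\Gamma$ are the scalars. The signed permutation matrices span $M_n$, and it follows that the only vectors of $L^2(N)$ commuting with $\Lambda$ are the scalars.

Let $\cl R$ be the set of unital endomorphisms $\theta$ of $M_n(D)$ for which there is a unit vector $\xi\in L^2(N)$ with
$$\theta(g)\xi=\xi g\qquad(g\in\Lambda).$$
For such a vector, $|\xi|$ commutes with $\Lambda$, so $|\xi|=1$. Since $N$ is finite, $\xi$ is a unitary in $N$. If $x\in M_n(D)$ commutes with the range of $\theta$, then $\xi^*x\xi$ commutes with $\Lambda$, so $x$ is a scalar. Thus the members of $\cl R$ are irreducible.

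By property (T) there are a finite set $\Lambda_0\subset\Lambda$ and $\epsilon>0$ with the following property: a unitary representation of $\Lambda$ has a nonzero invariant vector as soon as some unit vector is moved by less than $\epsilon$ by each element of $\Lambda_0$. Let $\theta\in\cl R$, with $\xi$ as above, and let $\theta'$ be a unital endomorphism such that $\|\theta'(g)-\theta(g)\|<\epsilon$ for $g\in\Lambda_0$. Then
$$\|\theta'(g)\xi g^*-\xi\|_2<\epsilon\qquad(g\in\Lambda_0).$$
So the representation $\eta\mapsto\theta'(g)\eta g^*$ of $\Lambda$ on $L^2(N)$ has an invariant unit vector, that is, $\theta'\in\cl R$. As $\Lambda_0$ and $\epsilon$ do not depend on $\theta$, the set $\cl R$ is both open and closed in the space of unital endomorphisms. Hence it is a neighbourhood of the identity all of whose members satisfy (a). $\qquad\Box$

\begin{theorem}\label{main}
Let $S,S'\subset\N$. There is a $C^*$-algebra $A$ with $c(A)=S$ and $c_a(A)=S'$ if and only if $S\subset S'$ and both sets are closed under multiples. In that case $A$ can be chosen separable, with $A\otimes\cl K$ contractible, and also of type I if $S'=\N$.
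\end{theorem}
\textbf{Proof.} The necessity was noted in Section 1. For the converse we claim that every set $R\subset\N$ which is closed under multiples admits separable algebras $A_R$ and $B_R$, with contractible stabilizations and with $A_R$ of type I, such that
$$c(A_R)=R,\qquad c_a(A_R)=\N,\qquad c(B_R)=c_a(B_R)=R.$$
For $R=\N$ we take both algebras to be $C_0((0,1])$. For nonempty $R\ne\N$ we take the telescopes given by Lemmas \ref{typeI} and \ref{kazh}. Each has a contractible matrix algebra, hence a contractible stabilization. For $R=\emptyset$ we take $\bigoplus_{m\ge2}A_{m\N}$ and $\bigoplus_{m\ge2}B_{m\N}$, and use (\ref{sums}). This proves the claim.

By (\ref{sums}) again, $A=A_S\oplus B_{S'}$ has the required properties. $\qquad\Box$

\begin{remark}
With $S=2\N\cup3\N$ and $S'=\N$ we obtain a separable type I algebra $A$ for which $M_n(A)$ fails to be contractible exactly when $n$ is prime to $6$. So $c(A)$ need not be closed under addition, and it can be nonempty without containing all large integers.
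\end{remark}

\section{Liminal examples.}

For the sets $\{n:n\ge k\}$ there is a more direct construction. It produces a liminal algebra and rules out approximate contractibility at the same time. It rests on Kasparov's stabilization theorem \cite{kas}: if $E$ is a countably generated Hilbert module over a $C^*$-algebra $C$, then $E\oplus\ell^2(C)\cong\ell^2(C)$. The Chern class argument below is of the kind used by Villadsen \cite{vil} and R{\o}rdam \cite{ror}. Nontrivial fields of infinite dimensional Hilbert spaces over infinite dimensional compact spaces go back to Dixmier and Douady \cite{dd}.

Fix $k\ge2$ and let $X=\prod_{i\in\N}\C P^{k-1}$. Let $L_i$ be the pullback to $X$ of the hyperplane bundle on the $i$-th factor. Let $E$ be the Hilbert $C(X)$-module direct sum of the modules of sections of the $L_i$, and put $B=\cl K(E)$. Then $M_n(B)=\cl K(E^n)$.

\begin{lemma}\label{room}
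If $n\ge k$, then $M_n(B)\cong C(X)\otimes\cl K$. If $n<k$, then every homomorphism from a stable $C^*$-algebra into $M_n(B)$ is zero.
\end{lemma}
\textbf{Proof.} The homogeneous coordinates are $k$ sections of $L_i$ without a common zero. So for $n\ge k$ each bundle $L_i^{\oplus n}$ has a trivial line bundle as a direct summand. Hence $E^n\cong\ell^2(C(X))\oplus E'$ with $E'$ countably generated, and Kasparov's theorem gives $E^n\cong\ell^2(C(X))$.

Now let $n<k$ and suppose that $\psi:C\otimes\cl K\to\cl K(E^n)$ is a nonzero homomorphism. Choose $b\in C$ and $\xi\in E^n$ with $\psi(b\otimes e_{11})\xi\ne0$, and put $\xi_j=\psi(b\otimes e_{j1})\xi$. Then $\langle\xi_j,\xi_l\rangle=\delta_{jl}g$ for a nonzero function $g\in C(X)_+$. This function is bounded away from zero on a set of the form
$$X'=\{x_1\}\times\dots\times\{x_r\}\times\prod_{i>r}\C P^{k-1}.$$
For sufficiently large $m>r$, the projections of $\xi_1,\dots,\xi_{nr+1}$ to the bundle $V=\bigoplus_{i\le m}L_i^{\oplus n}$ are still linearly independent at every point of $X'$.

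Fix also the coordinates beyond the $m$-th. Then $V$ restricts to a bundle of rank $nm$ over $(\C P^{k-1})^{m-r}$ with a trivial subbundle of rank $nr+1$. Its Chern class $c_{n(m-r)}$ must therefore vanish. But this class equals $\prod_{r<i\le m}c_1(L_i)^n$, which is nonzero because $n\le k-1$. This is a contradiction. $\qquad\Box$

\begin{theorem}\label{lim}
The separable liminal $C^*$-algebra
$$A=\{f\in C_0((0,1],B\otimes\cl K): f(1)\in B\otimes e_{11}\}$$
satisfies $c(A)=c_a(A)=\{n\in\N:n\ge k\}$.
\end{theorem}
\textbf{Proof.} The algebra $A$ is liminal, since it embeds in $C([0,1]\times X,\cl K)$. We have $M_n(A)\cong P(0,\gamma)$, where $\gamma:M_n(B)\to M_n(B)\otimes\cl K$ is given by $\gamma(b)=b\otimes e_{11}$.

Let $n\ge k$. The corner embedding $\cl K\to\cl K\otimes\cl K$ is implemented by an isometry, which can be joined to a unitary by a strongly continuous path of isometries. So by Lemma \ref{room} the map $\gamma$ is homotopic to an isomorphism. By Lemma \ref{eq}(i), $M_n(A)$ is homotopy equivalent to the cone $C_0((0,1],M_n(B)\otimes\cl K)$, which is contractible.

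Let $n<k$. Evaluation at $1$ gives a surjection $\pi:M_n(A)\to M_n(B)$, whose kernel $\Sigma M_n(B)\otimes\cl K$ is stable. Choose a self-adjoint $a\in M_n(A)$ such that $\pi(a)$ is a nonzero projection, for instance the projection onto a copy of $L_1$. Then $a^2-a\in\ker\pi$. By Lemma \ref{room}, every homomorphism $M_n(A)\to M_n(B)$ vanishes on $\ker\pi$, and so it sends $a$ to a projection. Thus if $(\phi_r)$ is a path of endomorphisms of $M_n(A)$ with $\phi_0=0$, then $\pi(\phi_r(a))$ is a path of projections starting at $0$. Hence $\pi(\phi_1(a))=0$ and
$$\|\phi_1(a)-a\|\ge\|\pi(a)\|=1.$$
So $M_n(A)$ is not approximately contractible. $\qquad\Box$

\medskip

For $k=2$ this is a separable liminal $C^*$-algebra which is not even approximately contractible, although its algebra of $2\times2$ matrices is contractible.

\end{document}
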